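\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{On geprofi sets in linear general position in $\PP^4$}
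\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $bd$ points in $\PP^4$ is $(b,d)$-geprofi if its general projection to $\PP^3$ is the intersection of a curve of degree $b$ with a surface of degree $d$. Examples in linear general position were known for $b$ up to about $d^2/6$. We construct them for all $d\geq 2$ and $4\leq b\leq \lfloor d^2/4\rfloor+d+2$.

Conversely, for $d\geq 3$ we prove that $b=O(d^2)$ whenever the set is in linear general position and the curve is projected from $\PP^4$. Without any assumption on the curve, all but $12d^3$ points of such a set lie on a curve of degree at most $3d^2$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Curves and surfaces are reduced and equidimensional, but they may be reducible. A finite subset of $\PP^4$ is in \emph{linear general position} (LGP) if every subset of at most five of its points is linearly independent. We write $\pi_P:\PP^4\dashrightarrow\PP^3$ for the projection from a point $P$.

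Finite sets whose general projection is a complete intersection, the \emph{geproci sets}, have a rich theory in $\PP^3$; see \cite{Conf} and the survey \cite{Fav}. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{Gep} proposed the following counterpart in $\PP^4$.

\begin{definition}[Geprofi sets]
A set $Z\subset\PP^4$ of $bd$ points is \emph{$(b,d)$-geprofi} if for general $P$ we have $\pi_P(Z)=D\cap S$, where $D$ is a curve of degree $b$ and $S$ is a surface of degree $d$. It is \emph{trivial} if $Z$ is itself the intersection of a curve of degree $b$ and a surface of degree $d$ in $\PP^4$.
\end{definition}

By B\'ezout's theorem, $D$ and $S$ are smooth and transverse at the points of $\pi_P(Z)$.

Nondegenerate nontrivial $(b,d)$-geprofi sets exist exactly for $b\geq4$ and $d\geq2$, by \cite[Theorem A]{Gep}. When $d\geq 3$ and $b$ is large, the examples used in the proof consist of $d$ points on each of $b$ lines. The corresponding problem for sets in LGP is raised in the same paper. It is solved there for $d=2$: all $b\geq 4$ occur, and for $b\geq 6$ the set lies on a rational normal curve \cite[Theorem B]{Gep}. For arbitrary $d$, the maximal rank theorem of Ballico and Ellia \cite{BE} is used in \cite[Theorem C]{Gep} to obtain sets in LGP in the range
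\begin{equation}\label{eq: old}
4\leq b\leq \frac{1}{d-1}\left[\binom{d+3}{3}-5\right]=\frac{d^2+7d+18}{6}-\frac1{d-1}.
\end{equation}
Whether such sets exist for fixed $d$ and $b\gg0$ is asked in \cite[Questions 1.4 and 6.13]{Gep}. We know of no later progress on either side. The $(5,3)$-geprofi set found by Pokora and Szemberg \cite{PS} has collinear triples.

All of these constructions have the following property.

\begin{definition}[Curves coming from $\PP^4$]
Let $Z$ be $(b,d)$-geprofi. We say that \emph{its curve comes from $\PP^4$} if there is a curve $C\subset\PP^4$ of degree $b$ such that for general $P$ one can take $D=\pi_P(C)$.
\end{definition}

Our first result raises the leading coefficient in \eqref{eq: old} from $1/6$ to $1/4$. The two ranges agree for $d\leq4$, and the new one is strictly larger for every $d\geq5$.

\begin{mainthm}[Theorem \ref{thm: existence}]\label{A}
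Let $d\geq2$ and
\[
4\leq b\leq \left\lfloor d^2/4\right\rfloor+d+2 .
\]
Then there is a nontrivial $(b,d)$-geprofi set in LGP whose curve comes from $\PP^4$. Both $D$ and $S$ can be taken smooth and irreducible.
\end{mainthm}

The second result shows that the order of growth in Theorem \ref{A} is the correct one. The curve $C$ may have any number of components and arbitrary singularities.

\begin{mainthm}[Theorem \ref{thm: bound} and Corollary \ref{cor: lift}]\label{B}
Let $d\geq3$, and let $Z$ be a $(b,d)$-geprofi set in LGP whose curve comes from $\PP^4$. Then $b<10^5d^2$.

The curve automatically comes from $\PP^4$ if the normalization $\widetilde D$ of $D$ satisfies $H^1(\cO_{\widetilde D}(d-3))=0$.
\end{mainthm}

The examples recalled above show that neither LGP nor $d\geq3$ can be dropped. The third result assumes nothing about $D$. It extends to every $d$, in a weaker form, the fact that large $(b,2)$-geprofi sets in LGP lie on a rational normal curve.

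\begin{mainthm}[Theorem \ref{thm: structure}]\label{C}
Let $Z$ be a $(b,d)$-geprofi set in LGP with $b\geq4$. Then all but at most $12d^3$ points of $Z$ lie on a (possibly empty) curve of degree at most $3d^2$ whose general projection is contained in a surface of degree $d$. In particular, $b\leq15d^2$ if the hypersurfaces of degree $d$ through $Z$ have a finite base locus.
\end{mainthm}

These results fall short of a complete classification in two respects. We do not determine the best constant in Theorem \ref{B}, and we do not prove a bound on $b$ free of all additional hypotheses. Remark \ref{rem: left} describes the case which remains open.

For Theorem \ref{A} we use curves on a smooth quadric threefold, resolved by line bundles and the spinor bundle \cite{Ott}. The other two theorems are proved by moving the center of projection. Differentiation along a family is a familiar device; see \cite{EKL}, and \cite{Mez} for its use in lifting problems. The residue argument in Section \ref{sec: surface} is in the spirit of the classical Reiss relation \cite[Chapter 5]{GH}. Combining a general projection of a surface with a vanishing theorem, as we do there, is an idea of Lazarsfeld \cite{Laz}.

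\section{Geprofi sets on a quadric threefold}\label{sec: quadric}

Let $Q\subset\PP^4$ be a smooth quadric and write $\cO=\cO_Q$. We recall from \cite{Ott} the properties of the spinor bundle $\cE$ on $Q$. It is homogeneous of rank $2$, with $\cE^\vee\cong\cE(1)$, and $c_2(\cE)$ is the class of a line. It satisfies $H^0(\cE)=0$ and $H^1(\cE(k))=H^2(\cE(k))=0$ for all $k$. Finally, there is an exact sequence
\begin{equation}\label{eq: spinor}
0\to\cE\to\cO^{4}\to\cE(1)\to0 .
\end{equation}

\begin{lemma}\label{lem: spinor}
For $k\geq-1$ we have $H^3(\cE\otimes\cE(k))=H^3(\cE(k-1))=0$. For $k=-1$ and for $k\geq1$ we have $H^1(\cE\otimes\cE(k))=0$.
\end{lemma}

\begin{proof}
By \eqref{eq: spinor}, $\cE\otimes\cE\subset\cE^4$ has no sections. The first two groups are Serre dual to $H^0(\cE\otimes\cE(-1-k))$ and $H^0(\cE(-1-k))$, so they vanish. Now tensor \eqref{eq: spinor} with twists of $\cE$. We find that $H^1(\cE\otimes\cE(-1))$ is a quotient of $H^0(\cE\otimes\cE)=0$, and that there are injections
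\[
H^1(\cE\otimes\cE(k))\hookrightarrow H^2(\cE\otimes\cE(k-1))\hookrightarrow H^3(\cE\otimes\cE(k-2)).\qedhere
\]
\end{proof}

Given $b\geq4$, let $n=\lfloor\sqrt b\rfloor$ and define bundles $\cA$, $\cB$ as follows.
\[
\begin{array}{llll}
\text{Type I:} & b=n^2+c,\ \ 0\leq c\leq n, & \cA=\cE^{n-c}\oplus\cO(-1)^c, & \cB=\cO^{2n-c+1};\\[2pt]
\text{Type II:} & b=n^2+n+a,\ \ 1\leq a\leq n, & \cA=\cO(-1)^{n+a}, & \cB=\cE^a\oplus\cO^{n+1-a}.
\end{array}
\]

\begin{lemma}\label{lem: curves}
There is a smooth irreducible nondegenerate curve $C\subset Q$ of degree $b$ whose ideal sheaf in $Q$ has a resolution
\begin{equation}\label{eq: res}
0\to\cA\to\cB\to\cI_C(n)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\operatorname{rk}\cB=\operatorname{rk}\cA+1$ and $\det\cB\otimes\det\cA^\vee=\cO(n)$, and $\cA^\vee\otimes\cB$ is globally generated. By Kleiman's transversality theorem \cite{Kl}, a general map $\cA\to\cB$ drops rank along a smooth, possibly empty, curve $C$. Then \eqref{eq: res} is the Hilbert--Burch resolution.

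The degrees of $\operatorname{ch}_2$ of $\cE$, $\cO(-1)$ and $\cI_C(n)$ are $0$, $1$ and $n^2-\deg C$. Hence $\deg C=b$. From \eqref{eq: res} we get $H^1(\cI_C)=0$, so $C$ is connected. Since $n\geq2$, we also get $H^0(\cI_C(1))=0$.
\end{proof}

\begin{proposition}\label{prop: normal}
Let $C$ be as in Lemma \ref{lem: curves}, let $P$ lie neither on $Q$ nor on the secant variety of $C$, and let $C'=\pi_P(C)$. If $d\geq 2$ and $4(b-1)\leq(d+2)^2$, then $H^1(\PP^3,\cI_{C'}(d))=0$.
\end{proposition}

\begin{proof}
The projection restricts to a double cover $\pi:Q\to\PP^3$. Let $w$ be an equation of the polar hyperplane of $P$. The covering involution $\iota$ sends $w$ to $-w$, and $\pi_*\cO=\cO_{\PP^3}\oplus w\,\cO_{\PP^3}(-1)$. We let $\iota$ act on $\cO(k)=\pi^*\cO_{\PP^3}(k)$ in the natural way, and we mark anti-invariant parts by a superscript minus sign.

Put $\cJ=\cI_C\cdot\cI_{\iota(C)}$. Since $C\to C'$ is an isomorphism, locally $w$ agrees on $C$ with a function $u$ pulled back from $\PP^3$. Thus
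\[
\cI_C=\cI_{C'}\cO+(w-u),\qquad \cI_{\iota(C)}=\cI_{C'}\cO+(w+u).
\]
As $w^2-u^2\in\cI_{C'}$, we have $\cJ\subset\cI_{C'}\cO$. For $f\in\cI_{C'}$ we have $2wf=(w-u)f+f(w+u)\in\cJ$. Therefore $(\pi_*\cJ)^-=w\,\cI_{C'}(-1)$, and we have to prove that $H^1(\cJ(d+1))^-=0$.

Put $k=d+1-2n$. The inequality $4(b-1)\leq(d+2)^2$ gives
\begin{itemize}
\item $k\geq-1$ in all cases;
\item $k\geq0$ unless we are in type I with $c\leq1$;
\item $k\geq1$ in type II with $a\geq2$.
\end{itemize}
The tensor product of \eqref{eq: res} with its pullback by $\iota$ is a complex
\[
0\to\cK_2\to\cK_1\to\cK_0\to\cJ(2n)\to0,
\]
where
\[
\cK_2=\cA\otimes\iota^*\cA,\quad \cK_1=(\cA\otimes\iota^*\cB)\oplus(\cB\otimes\iota^*\cA),\quad \cK_0=\cB\otimes\iota^*\cB .
\]
The last map is surjective, and the complex is exact off the finite set $C\cap\iota(C)$. It is $\iota$-equivariant if $\iota$ acts on $\cK_0$ and $\cK_1$ by exchanging the factors, and on $\cK_2$ by \emph{minus} the exchange. Sheaves with finite support have no higher cohomology. Splitting the complex into short exact sequences, we see that it suffices to prove
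\[
H^1(\cK_0(k))^-=H^2(\cK_1(k))^-=H^3(\cK_2(k))^-=0 .
\]
We have $\iota^*\cE\cong\cE$ by homogeneity. So $\cK_1$ is a sum of line bundles and twists of $\cE$, and $H^2(\cK_1(k))=0$.

In type I, $H^1(\cK_0(k))=0$. By Lemma \ref{lem: spinor}, only the summands $\cO(k-2)$ of $\cK_2(k)$ can contribute to $H^3$. This happens only for $k=-1$ and $c=1$. The group $H^3(\cO(-3))=w\,H^3(\cO_{\PP^3}(-4))$ is anti-invariant for the natural action. Because of the extra sign it is invariant for the action on $\cK_2$. Hence $H^3(\cK_2(k))^-=0$.

In type II, $H^3(\cK_2(k))=0$ since $k\geq0$. By Lemma \ref{lem: spinor}, $H^1(\cK_0(k))$ can be nonzero only for $k=0$ and $a=1$, when it equals $H^1(\cE\otimes\iota^*\cE)$. Let $Q_0=Q\cap\{w=0\}$ be the quadric surface fixed by $\iota$. Since $H^1(\cE\otimes\cE(-1))=0$, restriction to $Q_0$ is injective on $H^1(\cE\otimes\iota^*\cE)$. It sends the anti-invariant part to
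$H^1(\bigwedge^2\cE|_{Q_0})=H^1(\cO_{Q_0}(-1))=0$.
\end{proof}

We conclude as in \cite[Proposition 6.4]{Gep}.

\begin{theorem}\label{thm: existence}
Let $d\geq2$ and $4\leq b\leq\lfloor d^2/4\rfloor+d+2$, and let $C$ be as in Lemma \ref{lem: curves}. Then a general $Z\in|\cO_C(d)|$ is a nontrivial $(b,d)$-geprofi set in LGP. Its general projection is the intersection of the smooth curve $\pi_P(C)$ with a smooth surface of degree $d$.
\end{theorem}

\begin{proof}
The upper bound on $b$ is equivalent to $4(b-1)\leq(d+2)^2$. By Proposition \ref{prop: normal}, for every $P$ off $Q$ and the secant variety of $C$, the surfaces of degree $d$ cut out the complete linear system $|\cO_C(d)|$ on $\pi_P(C)\cong C$. So $Z$ is $(b,d)$-geprofi. For one fixed $P$, a general $Z$ is cut out by a smooth surface. The restriction map is surjective for all our $P$, so this surface deforms with $P$ while $Z$ stays fixed. Thus the surface can be taken smooth for general $P$.

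The monodromy group of the general hypersurface section $Z$ of $C$ is the full symmetric group \cite[Chapter III, \S1]{ACGH}. If five points of $Z$ were dependent, then any five would be, and $Z$ would lie in a hyperplane. This is impossible since $bd>b$. So $Z$ is in LGP. Finally, a nondegenerate trivial $(b,d)$-geprofi set lies on $d$ planes \cite[Theorem 2.15]{Gep}, which is incompatible with LGP for $b\geq4$.
\end{proof}

\section{Moving the center of projection}\label{sec: moving}

We use coordinates $(x,w)=(x_0,\dots,x_3,w)$ on $\PP^4$. The projection from $P_t=(-t,1)$, where $t=(t_0,\dots,t_3)$, is given by $y=x+wt$. Let $K$ be an algebraic closure of $\CC(t_0,\dots,t_3)$, and write $\pi$ for this projection over $K$. Points, forms and varieties defined over $\CC$ will be called \emph{constant}.

If $Z$ is $(b,d)$-geprofi, then by constructibility $\pi(Z)=D\cap S$ with $D$ and $S$ defined over $K$. In turn, objects defined over $K$ give holomorphic families over a small general polydisc in the space of the $t$, which we shrink whenever needed. The center of $\pi$ lies on no constant hypersurface. In particular, if $p$ is a constant point and $T$ is a constant curve or surface, then $\pi(p)\in\pi(T)$ implies $p\in T$, because otherwise the center would lie on the cone over $T$ with vertex $p$.

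Let $\delta_j$ be the derivation of $K[x,w]=K[y,w]$ which applies $\partial/\partial t_j$ to the coefficients of the monomials in $x,w$. Thus $\delta_jy_j=w$, and $\delta_j$ kills $w$ and the other $y_i$. The \emph{height} of a form is its degree in $w$ as a polynomial in $y,w$. We will use three facts.
\begin{itemize}
\item $\delta_j$ preserves the degree and raises the height by at most one.
\item If $G$ vanishes at a constant point, then so does $\delta_jG$.
\item A $K$-vector space of forms of given degree which is stable under all $\delta_j$ is spanned by constant forms. Indeed, the $\delta_j$ must kill its basis in reduced echelon form.
\end{itemize}

\begin{lemma}\label{lem: cone}
Let $R\in K[y]$ be an irreducible form of degree $r$. Then one of the following holds.
\begin{itemize}
\item[(i)] $V(R)=\pi(T)$ for a constant irreducible surface $T\subset\PP^4$ of degree $r$.
\item[(ii)] There is a form $R'\in K[y]$ of degree $3r-2$, not divisible by $R$, which vanishes at $\pi(p)$ for every constant point $p$ with $\pi(p)\in V(R)$.
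\end{itemize}
\end{lemma}

\begin{proof}
Choose $j$ with $B=\partial R/\partial y_j\neq0$. Then $\delta_jR=A+wB$ with $A\in K[y]$. Let $\mathfrak p$ be the kernel of the map from $K[y,w]$ to the fraction field of $K[y]/(R)$ which sends $w$ to $-A/B$. After inverting $B$, this homogeneous prime ideal is generated by $R$ and $\delta_jR$.

If all the forms $\delta_iR$ and $\delta_i\delta_jR$ belong to $\mathfrak p$, then $\mathfrak p$ is stable under the $\delta_i$. It then defines a constant surface, which projects birationally onto $V(R)$, and (i) holds. Otherwise one of these forms, say $G=G_0+G_1w+G_2w^2$ with $G_i\in K[y]$, is not in $\mathfrak p$. Then $R'=G_0B^2-G_1AB+G_2A^2$ is not divisible by $R$. At a constant point where $R$ vanishes we have $A=-wB$, and hence $R'=B^2G=0$.
\end{proof}

Next let $Z\subset\PP^4$ be any finite set of constant points, and let $D\subset\PP^3_K$ be a curve containing $\pi(Z)$. On the normalization $\widetilde D$ choose a point $\tilde z$ over $\pi(z)$ for each $z\in Z$, and let $\widetilde Z=\sum\tilde z$. Pass to a holomorphic family of maps $\widetilde D_t\to\PP^3$. Locally it is given by a vector $\varphi(t,u)\in\CC^4\setminus\{0\}$, where $u$ is a coordinate on the fibres. Write $\varphi_u$ for $\partial\varphi/\partial u$, write $\partial_i$ for $\partial/\partial t_i$, and let $e_0,\dots,e_3$ be the standard basis. Put
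\[
\beta_{ij}=\det(e_i,e_j,\varphi,\varphi_u)\,du,\qquad
\eta_{ij}=\det(\partial_i\varphi,e_j,\varphi,\varphi_u)\,du .
\]
These expressions are invariant under a change of $u$, even one depending on $t$. Replacing $\varphi$ by $h\varphi$ multiplies them by $h^2$ and $h^3$. So they define
\[
\beta_{ij}\in H^0(\omega_{\widetilde D_t}(2)),\qquad \eta_{ij}\in H^0(\omega_{\widetilde D_t}(3)).
\]
Fix a vector $(x(z),w(z))$ representing $z$. We may assume that $\tilde z$ is given by $u=0$ and that $\varphi(t,0)=x(z)+w(z)t$. Then
\begin{equation}\label{eq: velocity}
\partial_i\varphi=w(z)e_i\quad\text{and hence}\quad\eta_{ij}=w(z)\beta_{ij}\qquad\text{at }\tilde z .
\end{equation}

\begin{proposition}\label{prop: lift}
Assume that $D$ is irreducible and $H^0(\omega_{\widetilde D}(3)(-\widetilde Z))=0$. Then $D=\pi(C)$ for a constant curve $C\supset Z$ of the same degree. The vanishing holds if $|Z|>3\deg D+2g-2$, where $g$ is the genus of $\widetilde D$.
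\end{proposition}

\begin{proof}
By \eqref{eq: velocity} the sections $\eta_{ij}+\eta_{ji}$ vanish on $\widetilde Z$, so they are zero. Hence at a general point of $\widetilde D_t$ the images of $v$ and of $\sum v_i\partial_i\varphi$ in the two-dimensional space $\CC^4/\langle\varphi,\varphi_u\rangle$ are dependent, for every $v\in\CC^4$. The two coordinates of the image of $v$ are coprime linear forms in $v$. It follows that
\begin{equation}\label{eq: lambda}
\partial_i\varphi\equiv\lambda e_i\pmod{\varphi,\varphi_u}
\end{equation}
with $\lambda$ independent of $i$. Thus $\eta_{ij}=\lambda\beta_{ij}$, and $\lambda$ is a meromorphic section of $\cO(1)$.

If $\varphi\wedge\varphi_u$ vanishes to order $m$ at a point, then all $\eta_{ij}$ vanish there to order at least $m$, and some $\beta_{ij}$ vanishes to order exactly $m$. So $\lambda$ is holomorphic. At $\tilde z$ the forms $\eta_{ij}-w(z)\beta_{ij}$ vanish to order greater than $m$, by \eqref{eq: velocity}. So $\lambda(\tilde z)=w(z)$.

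The vector $\psi=(\varphi-\lambda t,\lambda)\in\CC^5$ therefore defines maps $\widetilde D_t\to\PP^4$ which lift $\varphi$, and near $\tilde z$ we have $\psi(t,0)=(x(z),w(z))$. By \eqref{eq: lambda}, at a general point we can write $\partial_i\psi\equiv\mu_iP_t$ modulo $\psi,\psi_u$. The expression
\[
\det(\partial_i\psi,e_j,e_k,\psi,\psi_u)\,du=\pm\mu_i\beta_{jk}
\]
is again a global section of $\omega_{\widetilde D_t}(3)$. It vanishes on $\widetilde Z$, where $\partial_i\psi=0$. Hence all $\mu_i$ are zero. So the map defined by $\psi$ on the total space of the family has rank one, and the image $C$ of $\widetilde D_t$ does not depend on $t$. The last assertion holds for degree reasons.
\end{proof}

\begin{corollary}\label{cor: lift}
Let $Z$ be $(b,d)$-geprofi. If for general $P$ the curve $D$ can be chosen with $H^1(\cO_{\widetilde D}(d-3))=0$, then the curve of $Z$ comes from $\PP^4$.
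\end{corollary}

\begin{proof}
Here $\cO(\widetilde Z)=\cO_{\widetilde D}(d)$, so $H^0(\omega_{\widetilde D}(3)(-\widetilde Z))$ is dual to $H^1(\cO_{\widetilde D}(d-3))$. Apply Proposition \ref{prop: lift} to each component of $D$.
\end{proof}

\begin{remark}
An irreducible curve of degree $b$ has $3b+2g-2\leq b^2$. So if $|Z|>b^2$ and the general projection of $Z$ lies on an irreducible curve of degree $b$, then $Z$ lies on such a curve in $\PP^4$. The latter is smooth if the former is, since it maps to it finitely and birationally. This gives an effective bound as requested in \cite[Problem 6.3]{Gep}.
\end{remark}

\section{The surface does not come from $\PP^4$}\label{sec: surface}

In contrast with the curve $D$, the surface $S$ has no component which is the projection of a nondegenerate surface. We need a property of the equation of such a projection.

\begin{lemma}\label{lem: syzygy}
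Let $T\subset\PP^4$ be an irreducible nondegenerate surface of degree $r$. Fix a general $t\in\CC^4$, and let $R(y)$ be the equation of $T'=\pi_{P_t}(T)$. Then there are forms $A_i(y)$ of degree $r-1$ and $B_i(y)$ of degree $r-2$, for $0\leq i\leq3$, such that
\[
A_i+wB_i=0\ \text{ on }T,\qquad \sum y_iB_i=0,\qquad \sum y_iA_i=R .
\]
\end{lemma}

\begin{proof}
Let $X$ be a desingularization of $T$, let $\nu:X\to T'$ be the induced birational morphism, and put $\cG=\nu_*\omega_X$. The trace map embeds $\cG$ in $\omega_{T'}=\cO_{T'}(r-4)$, with cokernel supported in dimension at most one. Multiplication by $w$ gives a map $\cG(-1)\to\cG$. By the Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems \cite[\S4.3]{PAG}, we have $H^i(\cG(k))=H^i(\omega_X(k))$ and $H^1(\cG(1))=0$. The map $H^2(\cG)\to H^2(\omega_{T'})$ is a surjection between one-dimensional spaces, so it is an isomorphism.

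The Koszul sequences on $\PP^3$,
\[
0\to\Omega^2(4)\to\cO(2)^6\to\Omega^1(4)\to0,\qquad 0\to\cO\to\cO(1)^4\to\Omega^2(4)\to0,
\]
give for each coherent sheaf $\cF$ a map $\kappa:H^0(\Omega^1\otimes\cF(4))\to H^2(\cF)$, functorial in $\cF$. Take $\cF=\cG(-1)$. Since $H^1(\cG(1))=0$, the image of $\kappa$ consists of all classes in $H^2(\omega_X(-1))=H^0(\cO_X(1))^\vee$ which are killed by $y_0,\dots,y_3$. As $T$ is nondegenerate, one of these classes is not killed by $w$. Write it as $\kappa(B)$. By the Euler sequence, $B$ is a quadruple of sections
\[
B_i\in H^0(\cG(2))\subset H^0(\cO_{T'}(r-2))\quad\text{with}\quad\sum y_iB_i=0 .
\]
Put $A_i=-wB_i\in H^0(\cG(3))\subset H^0(\cO_{T'}(r-1))$. By functoriality, the quadruple $A=(A_i)$ has $\kappa(A)\neq0$ in $H^2(\omega_{T'})$.

In degrees less than $r$, sections on $T'$ are the same as forms in $y$. So we regard $A_i$ and $B_i$ as forms, and then $\sum y_iB_i=0$ and $\sum y_iA_i=cR$ with $c\in\CC$. If $c$ were zero, $A$ would come from a section of $\Omega^1(r)$ on $\PP^3$, and $\kappa(A)$ would come from $H^2(\cO_{\PP^3}(r-4))=0$. So $c\neq0$, and we divide by $c$.
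\end{proof}

\begin{proposition}\label{prop: no surface}
Let $Z$ be $(b,d)$-geprofi, with $\pi(Z)=D\cap S$. Then $S$ does not contain $\pi(T)$ for any constant irreducible nondegenerate surface $T$.
\end{proposition}

\begin{proof}
Suppose that it does. Replacing $Z$ by $Z\cap T$, we may assume that $S=\pi(T)$. Fix a general $t$ and use the notation of Lemma \ref{lem: syzygy}. The two differential forms
\[
\alpha_0=\sum\Big(rA_i-\frac{\partial R}{\partial y_i}\Big)dy_i,\qquad \alpha_1=\sum B_i\,dy_i
\]
vanish on the Euler vector field. So they are combinations of the forms $y_k\,dy_l-y_l\,dy_k$ with polynomial coefficients. Up to sign, the latter pull back to the $\beta_{ij}$. Thus $\varphi^*\alpha_0=\sum a_{ij}\beta_{ij}$ and $\varphi^*\alpha_1=\sum b_{ij}\beta_{ij}$, where $a_{ij}$ and $b_{ij}$ are forms of degrees $r-2$ and $r-3$. Now
\[
\theta=\frac1R\Big(\sum a_{ij}\beta_{ij}+r\sum b_{ij}\eta_{ij}\Big)
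\]
is a meromorphic $1$-form on $\widetilde D_t$. It is regular away from the points $\tilde z$, at which $R$ has simple zeros. By \eqref{eq: velocity}, the value of the numerator at $\tilde z$ is
\[
\varphi^*\big(\alpha_0+r\,w(z)\alpha_1\big)=-d(R\circ\varphi),
\]
because $A_i+wB_i$ vanishes at $z\in T$. So the residue of $\theta$ is $-1$ at every point of the nonempty set $\widetilde Z$. This contradicts the residue theorem.
\end{proof}

\begin{theorem}\label{thm: structure}
Let $Z$ be a $(b,d)$-geprofi set in LGP with $b\geq4$, and write $\pi(Z)=D\cap S$. There is a constant, possibly empty, curve $\Gamma$ with
\[
\pi(\Gamma)\subset S,\qquad\deg\Gamma\leq3d^2,\qquad|Z\setminus\Gamma|\leq12d^3 .
\]
If the hypersurfaces of degree $d$ through $Z$ have a finite base locus, then $b\leq15d^2$.
\end{theorem}

\begin{proof}
Let $V(R)$ be an irreducible component of $S$, of degree $r$. It contains $br$ points of $\pi(Z)$. In case (i) of Lemma \ref{lem: cone}, the surface $T$ would be degenerate by Proposition \ref{prop: no surface}. Then $Z$ would have four coplanar points if $r=1$, and eight points in a hyperplane if $r\geq2$. So we are in case (ii), and these $br$ points lie on the curve $V(R,R')$, of degree at most $r(3r-2)$.

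Let $\Delta$ be a component of this curve which meets $\pi(Z)$. Let $m$ be its degree and $g$ its geometric genus. Since $S$ is smooth along $\pi(Z)$, the curve $\Delta$ is not contained in the singular locus of $V(R)$. On the minimal desingularization of the normalization of $V(R)$, the canonical class is $(r-4)H-N$. Here $H$ is the hyperplane class, and $N$ is effective and lies over the singular locus. By adjunction and the Hodge index theorem,
\[
2g-2\leq(r-4)m+\frac{m^2}{r}\leq(4r-6)m .
\]
By Proposition \ref{prop: lift}, either $\Delta$ is the projection of a constant curve of degree $m$, or it contains at most $(4r-3)m$ points of $\pi(Z)$.

Let $\Gamma$ be the union of the constant curves so obtained. Summing over the components of $S$, we find $\deg\Gamma\leq\sum3r^2\leq3d^2$ and $|Z\setminus\Gamma|\leq\sum12r^3\leq12d^3$. If the base locus is finite, some hypersurface of degree $d$ through $Z$ contains no component of $\Gamma$. Then $|Z\cap\Gamma|\leq3d^3$, so $bd\leq15d^3$.
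\end{proof}

\section{A bound for curves coming from $\PP^4$}\label{sec: bound}

In this section $d\geq3$, and $Z$ is a $(b,d)$-geprofi set in LGP whose curve comes from a curve $C\subset\PP^4$. Let $C_i$ be the components of $C$ and $b_i$ their degrees. The sets $Z\cap C_i$ form a partition of $Z$, with $|Z\cap C_i|=db_i$. By LGP no $C_i$ is a line. So each $C_i$ contains at least six points of $Z$, and it is nondegenerate.

The cones of degree $d$ with vertex $P_t$ which contain $Z$ are the solutions of a linear system over $\CC(t)$. Hence there is a bihomogeneous polynomial $F(P,X)$ on $\CC^5\times\CC^5$ with
\begin{equation}\label{eq: cone}
F(P,X+\mu P)=F(P,X)\qquad\text{for all }\mu\in\CC,
\end{equation}
such that $F(P,\cdot)$ vanishes on $Z$ and, for general $P$, on no $C_i$. Let $W$ be the span of the forms $F(P,\cdot)$, and let $\Phi$ be the rational map on $\PP^4$ defined by $W$.

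We call an irreducible variety $Y$ \emph{contracted} if $\dim W|_Y=1$. Every $C_i$ is contracted, because a nonzero element of $W|_{C_i}$ has divisor $Z\cap C_i$. The main difficulty is that contracted curves might move in families.

\subsection{Families of contracted curves}

We write $\widehat Y\subset\CC^5$ for the affine cone over $Y$.

\begin{lemma}\label{lem: fibres}
Let $Y$ be an irreducible variety of dimension at least $2$ which contains some $C_i$. If $\Phi|_Y$ is not generically finite, then the components of its general fibre are nondegenerate contracted curves.
\end{lemma}

\begin{proof}
First, no nondegenerate surface $T$ is contracted. Otherwise $F(P,X)=c(P)\gamma(X)$ on $\widehat T$, with $c\neq0$ and $\gamma\neq0$. The secant variety of $T$ is $\PP^4$, so $c(p-p')\neq0$ for general $p,p'\in\widehat T$. Taking $P=p-p'$ in \eqref{eq: cone} gives $\gamma(p)=\gamma(p')$, which is absurd.

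Consequently $C_i$ is a component of a fibre of $\Phi|_Y$, and the general fibre is a curve. Let general points of $Y$ tend to a general point $p$ of $C_i$, and consider the components of the fibres through them. A limit of these curves passes through $p$, and near $p$ it lies in the fibre through $p$. So it contains $C_i$. As a limit of degenerate curves is degenerate, the claim follows.
\end{proof}

\begin{proposition}\label{prop: family}
Let $T\subset\PP^4$ be an irreducible surface with a dominant rational map $s$ to a smooth curve, whose general fibre is an irreducible nondegenerate contracted curve. Let $p\in T$ be general, let $E$ be the fibre through $p$, and let $\sigma:\PP^4\dashrightarrow\PP^2$ be the projection from the tangent line to $E$ at $p$. Then:
\begin{itemize}
\item[(i)] the image $o\in\PP^2$ of the tangent plane to $T$ at $p$ lies on the curve $\overline{\sigma(E)}$;
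\item[(ii)] every irreducible curve on $T$ contained in the base locus of $W$ is degenerate.
\end{itemize}
\end{proposition}

\begin{proof}
The idea is to let the vertex of the cone tend to $p$. Identify $p$ with a vector, and let $\Lambda\subset\Pi$ be the tangent spaces at $p$ to $\widehat E$ and $\widehat T$. They have dimensions $2$ and $3$. Using a local coordinate on the base, regard $s$ as a function which vanishes on $\widehat E$. Then $ds_p$ is a linear form on $\Pi$ with kernel $\Lambda$.

Choose a general $q\in\CC^5$, and let $H$ be the hyperplane spanned by $\Pi$ and $q$. For $X\in q+\Pi$ put $\xi(X)=ds_p(q-X)$. Then $\xi$ is an affine coordinate on $\sigma(H)\setminus\{o\}$, and $\sigma(H)$ is a general line through $o$.

Fix $\gamma\in W$ which does not vanish on $T$. Every element of $W|_T$ is $\gamma$ times a rational function on the base. So on $\widehat T$ we can write
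\[
F(p+\varepsilon q,\cdot)=\varepsilon^aG_\varepsilon,\qquad G_\varepsilon=\gamma\cdot g(\varepsilon,s),\qquad g(0,\cdot)\neq0 .
\]
As $p$ is general, $\gamma(p)\neq0$ and $g$ is holomorphic at $(0,0)$. Let $g_m(\varepsilon,s)$ be the nonzero homogeneous part of $g$ of lowest degree $m$.

Parametrize $\widehat T$ near $p$ by $\chi(v)=p+v+O(|v|^2)$, $v\in\Pi$, and consider the equation
\begin{equation}\label{eq: secant}
\frac{\chi(\varepsilon v)-p}{\varepsilon}+X=q,\qquad v\in\Pi,\ X\in\widehat T .
\end{equation}
It is holomorphic at $\varepsilon=0$, where it reads $v+X=q$. For $\varepsilon\neq0$ it says that $\chi(\varepsilon v)-(p+\varepsilon q)=-\varepsilon X$. By \eqref{eq: cone}, its solutions satisfy $G_\varepsilon(\chi(\varepsilon v))=(-\varepsilon)^dG_\varepsilon(X)$, that is,
\begin{equation}\label{eq: expansion}
\varepsilon^m\big(\gamma(p)\,g_m(1,ds_p(v))+O(\varepsilon)\big)=(-\varepsilon)^dG_\varepsilon(X).
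\end{equation}

Since $E$ is nondegenerate, $\widehat E\cap(q+\Pi)$ is nonempty. Let $X_0$ be any of its points. It is a general point of $E$, because $q$ is general. So $\widehat T$ is smooth at $X_0$, the function $s$ is regular there, and $\gamma(X_0)\neq0$. Moreover, the tangent space to $\widehat T$ at $X_0$ is complementary to $\Lambda$. Indeed, the projection of $E$ from a plane is nonconstant, so no plane meets the general tangent line of $E$.

By the implicit function theorem, \eqref{eq: secant} has a solution $v(\varepsilon,\xi)$, $X(\varepsilon,\xi)$ with $ds_p(v)=\xi$, for $(\varepsilon,\xi)$ near $(0,\xi(X_0))$. The function $s(X(0,\xi))$ vanishes at $\xi(X_0)$, but not identically, since $E\not\subset H$. Hence $G_0(X(0,\xi))$ is not identically zero. Comparing the two sides of \eqref{eq: expansion}, we get $m=d$ and
\[
\gamma(p)\,g_d(1,\xi)=(-1)^d\,\gamma(X(0,\xi))\;g\big(0,s(X(0,\xi))\big).
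\]
As $m=d$, the function $g(0,s)$ has order at least $d$ at $s=0$. So the right hand side has order at least $d$ at $\xi(X_0)$. The left hand side is a nonzero polynomial of degree at most $d$. Therefore
\begin{equation}\label{eq: power}
g_d(1,\xi)=c\,(\xi-\xi(X_0))^d,\qquad c\neq0 .
\end{equation}
In particular $\xi(X_0)$ is the same for all choices of $X_0$. So a general line through $o$ meets $\overline{\sigma(E)}$ in only one point different from $o$. This curve has degree at least $2$, so it passes through $o$. This proves (i).

Now suppose that $\Gamma\subset T$ is an irreducible nondegenerate curve in the base locus. There are finitely many such curves, so $p$ and $q$ are general with respect to $\Gamma$. Take $X_1\in\widehat\Gamma\cap(q+\Pi)$. The tangent space to $\widehat\Gamma$ at $X_1$ is complementary to $\Pi$. So for small $\varepsilon$ we can solve \eqref{eq: secant} with $X\in\widehat\Gamma$ close to $X_1$. Then the right hand side of \eqref{eq: expansion} is zero, and \eqref{eq: power} gives $\xi(X_1)=\xi(X_0)$. Hence $\overline{\sigma(\Gamma)}=\overline{\sigma(E)}$.

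This holds for general $p$ on a fixed general fibre $E$. Thus, for local parametrizations $f(u)$ and $h(v)$ of $E$ near two general points, and $\zeta(\tau)$ of $\Gamma$, there are holomorphic functions $\tau,\mu_0,\mu_1,\mu_2$ of $(u,v)$ with
\[
\zeta(\tau)=\mu_0f+\mu_1f'+\mu_2h,\qquad\mu_2\neq0 .
\]
Choose locally a nowhere vanishing vector field $\partial=a_1\partial_u+a_2\partial_v$ with $\partial\tau=0$. Applying it, we obtain
\[
0=(\partial\mu_0)f+(a_1\mu_0+\partial\mu_1)f'+a_1\mu_1f''+(\partial\mu_2)h+a_2\mu_2h' .
\]
The vectors $f,f',f'',h,h'$ are independent, because the projection of $E$ from an osculating plane is nonconstant. So $a_2=0$ and $a_1\neq0$. It follows that $\mu_1=0$, and then that $\mu_0=0$. This means that $\Gamma=E$, whereas $E$ is not in the base locus. This proves (ii).
\end{proof}

\begin{corollary}\label{cor: finite}
Let $Y$ be an irreducible variety of dimension at least $3$ which contains some $C_i$. Then $\Phi|_Y$ is generically finite.
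\end{corollary}

\begin{proof}
Otherwise, by Lemma \ref{lem: fibres} and Stein factorization, there is a dominant map $f:Y\dashrightarrow Y'$ whose general fibre is an irreducible nondegenerate contracted curve. Consider the pairs $(p,\Pi)$, where $p\in Y$ is general and $\Pi$ is a plane tangent to $Y$ at $p$ which contains the tangent line of the fibre $E$ through $p$. For fixed $p$ the points $\sigma(\Pi)$ fill a line or all of $\PP^2$, while $\overline{\sigma(E)}$ is an irreducible curve which is not a line. So $\sigma(\Pi)\notin\overline{\sigma(E)}$ for all pairs in a dense open set.

Take a general pair, and an irreducible curve in $Y'$ which is smooth at $f(p)$ with tangent direction given by $\Pi$. The fibres over this curve sweep out a surface which is smooth at $p$ with tangent plane $\Pi$. Proposition \ref{prop: family}(i) fails at all its points near $p$, a contradiction.
\end{proof}

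\subsection{The degree count}

From now on we write $F$ for the form $F(P_t,\cdot)\in K[y]$, which has height zero.

\begin{lemma}\label{lem: jacobian}
Let $Y\subset\PP^4$ be a constant irreducible variety of dimension $n$ on which $\Phi$ is generically finite. Let $H_1,\dots,H_{4-n}$ be constant forms vanishing on $Y$, with independent differentials at its general point. Then there are $G_0,\dots,G_n\in W\otimes K$, with $G_k$ of height at most $k$, such that the Jacobian determinant of $H_1,\dots,H_{4-n},G_0,\dots,G_n$ vanishes on every contracted curve in $Y$, but not on $Y$.
\end{lemma}

\begin{proof}
The iterated derivatives $\delta^\alpha F$ lie in $W\otimes K$. They span it, since their span has a constant basis and contains $F$. Let $L_k$ be the subfield of the function field of $Y_K$ generated over $K$ by the $\delta^\alpha F/F$ with $|\alpha|\leq k$. Then $\delta_jL_k\subset L_{k+1}$. If $L_{k+1}$ is algebraic over $L_k$, then the relative algebraic closure of $L_k$ is stable under the $\delta_j$. It then contains all the fields $L_l$, and so it has transcendence degree $n$.

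Hence $L_k$ has transcendence degree at least $\min(k,n)$. So we can take $G_0=F$ and choose derivatives $G_k$ of order at most $k$ such that the $G_k/F$, $1\leq k\leq n$, are algebraically independent on $Y$. The map $(G_0,\dots,G_n)$ is then generically finite on $\widehat Y$, and the Jacobian does not vanish on $Y$. On the other hand, this map sends the two-dimensional cone over a contracted curve into a line. So at a general point of that cone the five differentials have a common kernel.
\end{proof}

\begin{lemma}\label{lem: on surface}
The curves $C_i$ lying on an irreducible surface $T\subset\PP^4$ of degree $r$ have total degree at most $r(2r+3d)$.
\end{lemma}

\begin{proof}
We may assume that $T$ contains some $C_i$. If $\Phi|_T$ is generically finite, apply Lemma \ref{lem: jacobian} with $H_1,H_2$ the cones over $T$ with two general vertices. The Jacobian has degree less than $2r+3d$, and B\'ezout's theorem gives the bound.

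Otherwise Proposition \ref{prop: family} applies to $T$, by Lemma \ref{lem: fibres}. The base locus of $W$ on $T$ contains $Z\cap T$. It consists of at most $dr$ irreducible curves and at most $d^2r$ isolated points. Each of the curves is degenerate, so it contains at most four points of $Z$. Therefore
\[
d\sum_{C_i\subset T}b_i\leq|Z\cap T|\leq4dr+d^2r ,
\]
and the total degree is at most $(d+4)r\leq3dr$.
\end{proof}

\begin{theorem}\label{thm: bound}
Let $d\geq3$, and let $Z$ be a $(b,d)$-geprofi set in LGP whose curve comes from $\PP^4$. Then $b<10^5d^2$.
\end{theorem}

\begin{proof}
We first find a surface of degree at most $165d$ containing $\pi(C)$. By Corollary \ref{cor: finite} and Lemma \ref{lem: jacobian}, applied to $Y=\PP^4$, there is a nonzero form $J\in K[y,w]$ which vanishes on $C$, of degree $5(d-1)$ and height at most $1+2+3+4=10$. Let $M$ be an irreducible factor of $J$ vanishing on some $C_i$. Let $m$ be its degree and $k$ its height. We attach to $M$ a nonzero form in $K[y]$ which vanishes on every $C_i\subset V(M)$.
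\begin{itemize}
\item If $k=0$, we take $M$.
\item If $k>0$ and $M$ is not proportional to a constant form, then $M$ does not divide some $\delta_jM$. We take the resultant of $M$ and $\delta_jM$ with respect to $w$. Its degree is at most $m(2k+1)\leq21m$.
\item If $M$ is constant, it does not vanish at the center of $\pi$, so $m=k\leq10$. By Corollary \ref{cor: finite} and Lemma \ref{lem: jacobian}, applied to $V(M)$, there is a form of degree $m+4d-5\leq6d$ which is not divisible by $M$ and vanishes on every $C_i\subset V(M)$. We take its resultant with $M$, of degree at most $6dk$.
\end{itemize}
Degrees and heights are additive in products. So the product of these forms has degree at most $21\cdot5d+6d\cdot10=165d$, and it vanishes on $\pi(C)$.

Let $R$ be an irreducible factor of this product, of degree $r$, and consider the curves $C_i$ with $\pi(C_i)\subset V(R)$. In case (i) of Lemma \ref{lem: cone} they lie on a constant surface of degree $r$, and Lemma \ref{lem: on surface} applies. In case (ii) their projections are distinct components of $V(R,R')$. In either case their total degree is at most $3r(r+d)$. Summing over the factors $R$ gives
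\[
b\leq3\cdot165d\cdot166d<10^5d^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem: left}
Table \ref{tab} compares the two existence ranges. The first new case is $(b,d)=(13,5)$, one of the open entries of \cite[Table 1]{Gep}.

\begin{table}[ht]
\[
\begin{array}{l|ccccccccc}
d&2&3&4&5&6&7&8&9&10\\ \hline
\text{range \eqref{eq: old}}&5&7&10&12&15&19&22&26&31\\
\text{Theorem \ref{A}}&5&7&10&13&17&21&26&31&37
\end{array}
\]
\caption{The largest value of $b$ in each range.}\label{tab}
\end{table}

In the opposite direction, suppose that $Z$ is a $(b,d)$-geprofi set in LGP with $d\geq3$ and $b\geq10^5d^2$. By Theorem \ref{thm: structure}, all but $12d^3$ of its points lie on a curve of degree at most $3d^2$. By Theorem \ref{thm: bound}, some component $D_0$ of $D$ is not the projection of a constant curve. By Proposition \ref{prop: lift}, it satisfies $H^1(\cO_{\widetilde D_0}(d-3))\neq0$. We have not been able to exclude this situation.
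\end{remark}

A positive answer to the next question, which is close to \cite[Question 1.4(2)]{Gep}, would remove the hypothesis on the curve from Theorem \ref{B}.

\begin{question}
Let $d\geq3$. Does the curve of every $(b,d)$-geprofi set in LGP come from $\PP^4$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{BE} E.~Ballico and Ph.~Ellia, The maximal rank conjecture for nonspecial curves in $\PP^3$, \emph{Invent. Math.} 79 (1985), 541--555.

\bibitem{Conf} L.~Chiantini, \L.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg and J.~Szpond, Configurations of points in projective space and their projections, arXiv:2209.04820.

\bibitem{Gep} L.~Chiantini, \L.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg and J.~Szpond, Finite sets of points in $\PP^4$ with special projection properties, arXiv:2407.01744.

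\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, Local positivity of ample line bundles, \emph{J. Differential Geom.} 42 (1995), 193--219.

\bibitem{Fav} G.~Favacchio, When is the general projection of a finite set of points a complete intersection?, arXiv:2612.14960.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Kl} S.~Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974), 287--297.

\bibitem{Laz} R.~Lazarsfeld, A sharp Castelnuovo bound for smooth surfaces, \emph{Duke Math. J.} 55 (1987), 423--429.

\bibitem{PAG} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mez} E.~Mezzetti, Differential-geometric methods for the lifting problem and linear systems on plane curves, arXiv:alg-geom/9309005.

\bibitem{Ott} G.~Ottaviani, Spinor bundles on quadrics, \emph{Trans. Amer. Math. Soc.} 307 (1988), 301--316.

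\bibitem{PS} P.~Pokora and T.~Szemberg, A Pascal-type construction of the Segre cubic and the Cremona--Richmond configuration, arXiv:2606.18387.

\end{thebibliography}

\end{document}
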